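# The maximal degree in a Poisson-Delaunay graph with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the maximal degree in the Delaunay graph built on the points of a Poisson process of intensity 1 that fall in a convex body of volume $\rho$ in $\mathbf R^d$, $d\ge2$, as $\rho\to\infty$. For every convex body, we determine the expectation of this maximum up to constant factors, in terms of a deterministic volume. The order is $\log\rho$ for all planar bodies and for smooth bodies in any dimension, $(\log\rho)^{d-1}$ for polytopes, and at least a power of $\rho$ for a circular cone when $d\ge3$. For smooth bodies, and for polygons, the maximal degree divided by $\log\rho$ converges to a constant which does not depend on the body.

## 1 Introduction

The cost of a local operation in a Delaunay triangulation, such as deleting a node or choosing the next step of a walk, is governed by the degrees of the nodes. Let $\eta$ be a Poisson process of intensity 1 in $\mathbf R^d$. Bern, Eppstein and Yao [5] considered the Delaunay graph of the whole of $\eta$ and showed that the largest degree in a cube of volume $\rho$ has expectation $\Theta(\log\rho/\log\log\rho)$. Bonnet and Chenavier [6] identified the constant as $(d-1)/2$. They also proved concentration on two values in the plane, and on boundedly many values in general. Bonnet and Gordon [7] studied degrees in the $\beta$- and $\beta'$-Delaunay graphs.

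In these works the process extends beyond the window, so there are no boundary effects. The triangulation of a finite sample does have a boundary. This leaves the average degree bounded, as Dwyer [10] showed for the ball, but its effect on the maximum is harder to control. Broutin, Devillers and Hemsley [8] met this problem in the analysis of a navigation algorithm. For a smooth convex domain in the plane they obtained a polylogarithmic upper bound, namely $(\log\rho)^{2+\xi}$ for any $\xi>0$ (see also [6]). To our knowledge, the true order was not known, even for a disc.

We solve this problem for all convex bodies in all dimensions. For a convex body $K$, let $\eta_K=\eta\cap K$ and let $\Delta(K)$ be the maximal degree in the Delaunay graph of $\eta_K$, with $\Delta(K)=0$ if $\eta_K$ is empty. When $K$ has volume 1, we put $K_\rho=\rho^{1/d}K$. We call $K$ *smooth* if its boundary is $C^2$ with positive Gaussian curvature everywhere.

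**Theorem 1.** *There are constants $\gamma_d\in(0,\infty)$, $d\ge2$, and $\gamma^*\in[\gamma_2,\infty)$ such that the following holds for every convex body $K\subset\mathbf R^d$ of volume 1, as $\rho\to\infty$.*

1. *If $K$ is smooth, then $\Delta(K_\rho)/\log\rho\to\gamma_d$ in probability and in $L^1$.*
2. *If $d=2$ and $K$ is a polygon, then $\Delta(K_\rho)/\log\rho\to\gamma^*$ in probability and in $L^1$.*
3. *In all cases, $\mathbb P(\Delta(K_\rho)\ge(\gamma_d-\varepsilon)\log\rho)\to1$ for each $\varepsilon>0$.*

Thus the boundary always produces larger degrees than those found in [5, 6], and smooth bodies are the most favourable case. The constants are given by the variational formula (2) below.

To treat an arbitrary body, write $|\cdot|$ for the volume and define, for $x,y\in K$,
$$v(x,y)=\inf\{|B\cap K| : B\text{ is a closed ball containing }x\text{ and }y\},$$
$$W(x)=|\{y\in K: v(x,y)\le1\}|,\qquad W^*(K)=\sup_{S\subset K,\ |S|=1}\int_SW(x)\,dx .$$

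**Theorem 2.** *There is a constant $C$, depending only on $d$, such that every convex body $K\subset \mathbf R^d$ with $|K|\ge2$ satisfies*
$$\frac{W^*(K)}{2e^2}\le\mathbb E[\Delta(K)]\le C\,\big(W^*(K)+\log|K|\big).$$
*For every $K$ of volume 1, we therefore have $\mathbb E[\Delta(K_\rho)]=\Theta(W^*(K_\rho)+\log\rho)$, with implied constants depending only on $d$ once $\rho$ is large.*

This is a counterpart, for the maximal degree, of the theorem of Bárány and Larman [3] which expresses the volume missed by a random polytope through the wet part of $K$. It shows that the shape of $K$ matters much more in higher dimensions than in the plane.

**Theorem 3.** *Let $K\subset\mathbf R^d$ be a convex body of volume 1.*

1. *If $d=2$, then $\mathbb E[\Delta(K_\rho)]=\Theta(\log\rho)$.*
2. *If $K$ is a polytope, then $\mathbb E[\Delta(K_\rho)]=\Theta((\log\rho)^{d-1})$.*
3. *If $d\ge3$ and $K$ is the circular cone $\{y_1^2+\dots+y_{d-1}^2\le y_d^2,\ 0\le y_d\le \mathrm{const}\}$, then for some $c>0$ and all large $\rho$,*
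$$\mathbb E[\Delta(K_\rho)]\ge c\,\rho^{\frac{(d-2)^2}{2d(d-1)}}.$$

In particular, no polylogarithmic bound holds for all convex bodies when $d\ge3$. Theorem 1 also carries over to samples of fixed size.

**Corollary 4.** *The maximal degree in the Delaunay graph of $n$ independent uniform points in $K$, divided by $\log n$, converges in probability to $\gamma_d$ if $K$ is smooth, and to $\gamma^*$ if $K$ is a polygon.*

We do not know the constants in closed form. The size of the fluctuations, and the largest possible growth exponent when $d\ge3$, remain open.

The proofs have two main ingredients. The first is a bound on all exponential moments of the degree of a node, valid in any convex body. It uses a variant of the regions of Macbeath [14] and Ewald, Larman and Rogers [11], which are central in [3]. The quantity $W(x)$ is an analogue for balls of the visibility volume used by Vu [17].

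The second ingredient is a scale-invariant model for a node close to the boundary. Such a node collects neighbours at every scale up to a limit set by its depth, and the maximum results from a large deviation along these scales. A similar stationarity in the logarithm of the scale appears in Groeneboom's work [12] on convex hulls in a polygon. The use of flags for polytopes follows Bárány and Buchta [2].

Section 2 fixes the notation and defines the constants. Section 3 states the intermediate results. The theorems and the corollary are deduced from them in Section 4, and the intermediate results are proved in Section 5.

## 2 Preliminaries

### 2.1 Notation

**General notation.** We write $y=(y',y_d)\in\mathbf R^{d-1}\times\mathbf R$, $R=\rho^{1/d}$, and $B(x,r)$ for the closed ball. The *depth* $h(x)$ is the distance from $x$ to the boundary of the body under consideration. It is a concave function on that body.

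The letters $c,C$ denote positive constants which may change from line to line. They never depend on $\rho$ or $x$. In statements about a family $(K_\rho)$ they may depend on $K$. Otherwise they depend only on $d$ and on the parameters indicated.

**Delaunay graph.** A ball is *empty* if its interior contains no point of the configuration. Two points are neighbours if they lie on the boundary of an empty ball, and we say that this ball *joins* them. By shrinking, two points are neighbours as soon as some closed ball contains them and no other point. For $x\in\operatorname{int}K$, we denote by $\deg(x,A)$ the number of neighbours of $x$ in $A$ for the configuration $\eta_K\cup\{x\}$, and we put $\deg(x)=\deg(x,K)$.

We use the classical link with convex hulls [9]. The inversion $\iota(y)=(y-x)/\|y-x\|^2$ maps the open balls having $x$ on their boundary onto the half-spaces $\{p:\langle\zeta,p\rangle>1\}$. Hence the images of the neighbours of $x$ are in *convex position*, meaning that they lie on the boundary of their convex hull. The image of the Lebesgue measure under $\iota$ is $\nu(dp)=\|p\|^{-2d}dp$.

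**Known results.** Besides the multivariate Mecke equation [13, Theorem 4.4], we use the following facts.

- An increasing and a decreasing square-integrable function of a Poisson process have non-positive covariance (Harris-FKG inequality, [13, Theorem 20.4]).
- If $K$ is smooth, there are $0<r_0<r_1$ such that each boundary point lies on the boundary of a ball of radius $r_0$ contained in $K$, and of a ball of radius $r_1$ containing $K$ (Blaschke's rolling theorem, see [16]).
- For any convex body $K$, almost every boundary point belongs to a ball of positive radius contained in $K$ (McMullen [15]).

### 2.2 Truncated Macbeath regions

Fix $x\in\operatorname{int}K$. For $m\in\operatorname{int}K\setminus\{x\}$, consider the symmetric convex body
$$E(m)=\{w\in\mathbf R^d:\ m+w\in K,\ m-w\in K,\ \|w\|\le\|m-x\|\}.$$
For $y\in K\setminus\{x\}$, we put
$$m_y=\frac{x+y}2,\qquad u(x,y)=|E(m_y)| .$$
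Note that $\pm(y-x)/2\in E(m_y)$.

### 2.3 The constants $\gamma_d$ and $\gamma^*$

For $p\in\mathbf R^d$ with $p'\ne0$ and $p_d>0$, let
$$s(p)=\|p'\|^{-d},\qquad\sigma(p)=p_d/\|p'\|,\qquad\mu(dp)=\|p'\|^{-2d}dp .$$
Sets described in terms of $s$ and $\sigma$ are understood to lie in $\{p_d>0\}$. With $\omega=p'/\|p'\|$, we have $\mu=d^{-1}\,ds\,d\sigma\,d\omega$. So a set defined by conditions on $(s,\sigma)$ has $\mu$-measure $\kappa$ times its area, where $\kappa$ is the measure of $\mathbf S^{d-2}$ divided by $d$. Moreover $\nu=(1+\sigma^2)^{-d}\mu$, so that
$$0\le\mu-\nu\le d\,\sigma^2\mu .\tag{1}$$

For $1\le a<b$, define the *block*
$$T(a,b)=\{a\le s<b,\ \ 1/b\le\sigma<1/a\}.$$
For $\alpha\in\mathbf R^{d-1}\setminus\{0\}$ and $\beta>0$, let $H(\alpha,\beta)=\{p:p_d<\langle\alpha,p'\rangle-\beta\}$. The points with $p_d>0$ in the closure of this half-space satisfy
$$\sigma<\|\alpha\|\qquad\text{and}\qquad s<(\|\alpha\|/\beta)^d .$$
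We call $H(\alpha,\beta)$ *admissible* for $T(a,b)$ if $\|\alpha\|\le1/a$ and $(\|\alpha\|/\beta)^d\le b$.

Given a configuration $\xi$, let $X(a,b;\xi)$ be the number of points of $\xi\cap T(a,b)$ which lie on the boundary of an admissible half-space containing no point of $\xi\cap T(a,b)$.

Let $\xi$ be a Poisson process of intensity $\mu$. The map $p\mapsto(\lambda^{-1}p',\lambda^{-d-1}p_d)$ preserves $\mu$, sends $T(a,b)$ to $T(\lambda^da,\lambda^db)$ and respects admissibility. Thus $X(a,b;\xi)$ has the law of $X_t:=X(1,e^t;\xi)$, where $t=\log(b/a)$. For integers $k\ge1$ and reals $t>0$, $\tau\ge1$, we set
$$I(k,t)=\kappa-\log\mathbb P(X_t\ge k),\qquad\gamma(d,\tau)=\sup_{k,t}\ \frac{k}{\max\{\tau t,\ t+\frac d{d-1}I(k,t)\}}.\tag{2}$$
The constants in Theorem 1 are
$$\gamma_d=\gamma(d,d+1),\qquad\gamma^*=\gamma(2,1).$$

Clearly $\gamma^*\ge\gamma_2$. The constants are positive, since $\mathbb P(X_t\ge1)>0$ for large $t$: it suffices that the block contains a single point, with $s\le2$ and $\sigma\le1/2$. Their finiteness is proved in Section 4.1.

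## 3 Intermediate results

### 3.1 Geometry of the regions $E(m)$

**Lemma 5.** *Let $K$ be a convex body, $x\in\operatorname{int}K$ and $y\in K\setminus\{x\}$.*

1. *If $m'\in m+\lambda E(m)$ with $0<\lambda<1$, then $(1-\lambda)E(m)\subset E(m')\subset(1+\lambda)E(m)$.*
2. *Each $E(m)$ lies in a parallelepiped of volume at most $d^d|E(m)|$.*
3. *If a closed ball contains $x$ and $y$, then its interior contains $m_y+\{w\in\operatorname{int}E(m_y):\langle\zeta,w\rangle\le0\}$ for some vector $\zeta$. Moreover $\frac12u(x,y)\le v(x,y)\le Cu(x,y)$.*
4. *If $0<q'\le q$, then $|\{u(x,\cdot)\le q\}|\le(5^dq/q')^d\,|\{u(x,\cdot)\le q'\}|$.*
5. *Let $K=\bigcap_j\{g_j\ge0\}$ be a polytope, where the $g_j$ are affine with unit gradients, and let $r=\|y-x\|/2$. There is a set $J$ of indices, with linearly independent gradients, such that $u(x,y)\ge c\,r^{d-\#J}\prod_{j\in J}g_j(m_y)$.*

By parts 3 and 4, for each fixed $q>0$ the quantities
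$$W(x),\qquad|\{u(x,\cdot)\le q\}|,\qquad|\{v(x,\cdot)\le q\}|,\qquad\int_Ke^{-q\,u(x,y)}dy\tag{3}$$
agree up to factors depending only on $d$ and $q$.

### 3.2 Exponential moments of the degree

**Proposition 6.** *There is $c_0>0$ depending only on $d$, and for each $z>1$ there is $C_z$ depending only on $d$ and $z$, such that for every convex body $K$, every $x\in\operatorname{int}K$ and every Borel set $A$,*
$$\mathbb E\big[z^{\deg(x,A)}\big]\le\exp\big(C_z\Psi(x,A)\big),\qquad\text{where }\ \Psi(x,A)=\int_{A\cap K}e^{-c_0u(x,y)}dy .$$

It is essential for Theorem 1 that $z$ can be arbitrarily large. Taking $z=e$ and using (3), we get $\mathbb E[e^{\deg(x)}]\le e^{C_1W(x)}$, where $C_1$ depends only on $d$. The Mecke equation and Markov's inequality then give, for $q\ge0$,
$$\mathbb P\big(\exists x\in\eta_K:\ \deg(x)>C_1W(x)+\log|K|+q\big)\le e^{-q}.\tag{4}$$

### 3.3 Planar and smooth bodies

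**Lemma 7.** *Let $K$ have volume 1. Assume that $K$ is smooth and put $\tau=d+1$, or assume that $d=2$ and put $\tau=1$. For $\rho\ge2$ and $x\in\operatorname{int}K_\rho$, let*
$$b(x)=\max\big\{1,\ \min\{h(x)^{-d/(d-1)},\ \rho^{1/\tau}\}\big\}.$$
*Then, in the body $K_\rho$,*

1. *$\Psi(x,\{y:L\le\|y-x\|\le2L\})\le C$ for all $L\ge1$;*
2. *$\Psi(x,\{y:\|y-x\|^d\ge b(x)\})\le C$.*

*In particular, $W(x)\le C\log\rho$.*

### 3.4 Comparison with the scale-invariant model

Let $b=L^d\ge1$. We say that $K$ is *$b$-flat at $x$* if, in some orthonormal coordinates with origin $x$,
$$\{y:\|y\|\le L,\ y_d\ge\|y\|^2L^{-d-1}\}\ \subset\ K\ \subset\ \{y:y_d\ge-L^{1-d}\}.$$
These coordinates are used in the next two statements. A point $p\in T(1,b)$ satisfies $\|p\|\ge1/L$ and $p_d\ge L^{-d-1}$. Hence $b$-flatness implies $T(1,b)\subset\iota(K)$.

**Proposition 8.** *Fix $k,t$ with $I(k,t)<\infty$, and let $\theta=e^{-t}/4$. There are $j_0$ and $c>0$, depending only on $d,k,t$, with the following property. Let $N>j_0$ be an integer, let $L=e^{Nt/d}$, and let $K$ be $L^d$-flat at $x$. With probability at least $c\,e^{-NI(k,t)}$, both of the following hold:*

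(a) *$\eta$ has no point in $Z=\{y\in K:\|y\|\le3L,\ y_d\le\theta L^{1-d}\}$;*

(b) *at least $(N-j_0)k$ points of $\eta_K$ are joined to $x$ by an empty closed ball $B$ such that $B\cap K\subset B(x,2L)$.*

**Proposition 9.** *There is $a_0$, depending only on $d$, with the following property. Let $a\ge a_0$ and $b>a^3$, let $K$ be $b$-flat at $x$, and put $A=\iota^{-1}(T(a^2,b/a))$.*

1. *We have $\Psi\big(x,\{y\notin A:\ a^2<\|y\|^d<2^{-d}b/a\}\big)\le C$.*
2. *Let $\deg^\circ(x)$ be the number of points of $\eta\cap A$ joined to $x$ by an empty ball $B$ with $|B\cap K|\le\sqrt a$. Then $\mathbb P(\deg^\circ(x)\ge k)\le2\,\mathbb P(X_{\log(b/a)}\ge k)$ for all $k\ge1$.*

## 4 Proofs of the theorems and of the corollary

### 4.1 Proof of Theorem 1

**Lower bound.** Let $K$ be arbitrary and $\tau=d+1$, or let $K$ be a polygon and $\tau=1$. Fix $\varepsilon\in(0,1)$ and $k,t$ with $I=I(k,t)<\infty$. Put
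$$M=\max\{\tau t,\ t+\tfrac d{d-1}I\},\qquad N=\lfloor(1-\varepsilon)M^{-1}\log\rho\rfloor,\qquad L=e^{Nt/d},\qquad\theta=e^{-t}/4 .$$
Then $L^\tau\le R^{1-\varepsilon}$.

For large $\rho$, there are $n_\rho\ge c(R/L)^{d-1}$ points $o_i\in\partial K_\rho$, at mutual distances larger than $8L$, such that in suitable coordinates with origin $o_i$,
$$\{\|y\|\le3L,\ y_d\ge\theta L^{1-d}\}\subset K_\rho\subset\{y_d\ge0\}.$$
For a polygon, take them on the middle third of a side. In the other case, McMullen's theorem provides a subset of $\partial K$ of positive measure whose points belong to inner balls of a common radius $r_0$. Take a maximal $9L$-separated subset of its dilate by $R$. The first inclusion then holds because $L^2/R=o(L^{1-d})$.

In these coordinates, let
$$S_i=\{\|y'\|\le L,\ \theta L^{1-d}\le y_d\le2\theta L^{1-d}\}.$$
Its volume is a positive constant. For every $x\in S_i$, the body $K_\rho$ is $L^d$-flat at $x$, and $S_i$ is contained in the set $Z$ of Proposition 8.

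Let $G_i$ be the event that $S_i$ contains exactly one point $x$ of $\eta$ and that this point satisfies (b). It depends only on $\eta\cap B(o_i,4L)$, so the events $G_i$ are independent. The Mecke equation and Proposition 8 give $\mathbb P(G_i)\ge ce^{-NI}$. Therefore
$$\sum_i\mathbb P(G_i)\ge c\exp\Big(\frac{d-1}d(\log\rho-Nt)-NI\Big)\ge c\,\rho^{\varepsilon(d-1)/d},$$
and
$$\mathbb P\big(\Delta(K_\rho)<(N-j_0)k\big)\le\exp\big(-c\,\rho^{\varepsilon(d-1)/d}\big).\tag{5}$$

Now $(N-j_0)k\sim(1-\varepsilon)(k/M)\log\rho$. Letting $\varepsilon\to0$ and taking the supremum over $k,t$ gives the lower bounds in all three parts of the theorem.

For smooth bodies and polygons, (4) and Lemma 7 give
$$\mathbb P(\Delta(K_\rho)>C\log\rho+q)\le e^{-q}.$$
Compared with (5), this shows that $\gamma_d$ and $\gamma^*$ are finite. It also shows that $\Delta(K_\rho)/\log\rho$ is uniformly integrable. It remains to prove the upper bound in probability.

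**Upper bound.** Let $K$ be smooth and $\tau=d+1$, or let $K$ be a polygon and $\tau=1$. Write $\gamma=\gamma(d,\tau)$ and fix $\delta>0$. Let $a=\rho^\varepsilon$, where $\varepsilon>0$ is chosen in Step 2.

Let $\mathscr E_\rho$ be the event that $K_\rho$ contains at least $d+1$ points and that the circumball $B$ of every Delaunay simplex satisfies $|B\cap K_\rho|\le\log^2\rho$. By the Mecke equation,
$$\mathbb P(\mathscr E_\rho^c)=O\big(\rho^{d+1}e^{-\log^2\rho}\big).\tag{6}$$
On $\mathscr E_\rho$, almost surely every edge belongs to a Delaunay simplex. For large $\rho$, any two neighbours are thus joined by an empty ball with $|B\cap K_\rho|\le\sqrt a$.

*Step 1. Flatness.* If $K$ is smooth, put $Z_\rho=\varnothing$. If $K$ is a polygon, let $D(x)$ be the distance from $x$ to the nearest vertex of $K_\rho$, and put
$$Z_\rho=\{x\in K_\rho:\ h(x)\max(1,D(x))\le a^{-1/4}\}.$$
Then $|Z_\rho|=O(a^{-1/4}\log\rho)$, so $Z_\rho$ contains no point of $\eta$ with probability tending to 1.

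Let $x\notin Z_\rho$ satisfy $b(x)>a^4$, and put $b=L^d=b(x)/a$. We claim that $K_\rho$ is $b$-flat at $x$ for large $\rho$. Take as last coordinate axis the inner normal at a boundary point nearest to $x$. The outer inclusion holds because $h(x)\le L^{1-d}$.

In the smooth case, the set $\{y_d\ge\|y\|^2L^{-d-1}\}$ is a ball of diameter $L^{d+1}\le R/a$. It therefore lies in the rolling ball of radius $r_0R$ at that boundary point. In the polygonal case, $D(x)>a^{-1/4}/h(x)\ge a^{1/4}L$, so that $B(x,L)$ meets at most one side. This proves the claim.

For such $x$, let $A_x$ be the set $A$ of Proposition 9. For $x\notin Z_\rho$ with $b(x)\le a^4$, let $A_x=\varnothing$.

*Step 2. Neighbours outside $A_x$.* The regions $\{\|y-x\|^d\le a^2\}$ and $\{2^{-d}b(x)/a^2\le\|y-x\|^d\le b(x)\}$ are covered by the unit ball around $x$ and $O(1+\log a)$ dyadic shells. Lemma 7 and Proposition 9(1) thus give, for large $\rho$,
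$$\Psi(x,K_\rho\setminus A_x)\le C(1+\varepsilon\log\rho),$$
where $C$ does not depend on $\varepsilon$. When $A_x=\varnothing$, Lemma 7 alone gives the same bound.

Apply Proposition 6 with $z=e^{3/\delta}$, and then choose $\varepsilon$ so small that $C_zC\varepsilon\le1$. We obtain
$$\int_{K_\rho\setminus Z_\rho}\mathbb P\big(\deg(x,K_\rho\setminus A_x)\ge\delta\log\rho\big)\,dx=O(\rho\cdot\rho^{-3}\cdot\rho)=O(1/\rho).\tag{7}$$

*Step 3. Neighbours in $A_x$.* Let $k=\lceil(\gamma+\delta)\log\rho\rceil$, let $A_x\ne\varnothing$ and let $t=\log(b/a)\le\log b(x)$. We have $\tau t\le\log\rho<k/\gamma$. The definition (2) of $\gamma$ then forces
$$t+\tfrac d{d-1}I(k,t)\ge k/\gamma .$$
By Proposition 9(2),
$$\mathbb P(\deg^\circ(x)\ge k)\le2e^{\kappa-I(k,t)}\le C\,b(x)^{\frac{d-1}d}\,\rho^{-\frac{d-1}d(1+\delta/\gamma)} .$$
The level sets of the depth have surface area $O(R^{d-1})$, and $h(x)<1$ when $A_x\neq\varnothing$. Hence
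$$\int_{\{A_x\ne\varnothing\}}b(x)^{\frac{d-1}d}dx\le CR^{d-1}\int_0^1\min(1/h,\rho)\,dh\le C\rho^{\frac{d-1}d}\log\rho .$$
The expected number of nodes with $\deg^\circ(x)\ge k$ therefore tends to 0.

On $\mathscr E_\rho$ we have $\deg(x,A_x)=\deg^\circ(x)$ for these nodes. Together with (6) and (7), this shows that $\mathbb P(\Delta(K_\rho)\ge k+\delta\log\rho)\to0$. Since $\delta$ is arbitrary, Theorem 1 follows. ∎

### 4.2 Proof of Theorem 2

Choose $q\ge0$ and a set $S$ of volume 1 with $\{W>q\}\subset S\subset\{W\ge q\}$. Then
$$\mathbb E\Big[\max_{x\in\eta_K}W(x)\Big]\le q+\mathbb E\Big[\sum_{x\in\eta_K}(W(x)-q)_+\Big]=\int_SW\le W^*(K).$$
Combined with (4), this gives $\mathbb E[\Delta(K)]\le C_1W^*(K)+\log|K|+1$.

Conversely, let $S\subset K$ be any set of volume 1. We have
$$\Delta(K)\ge\frac12\,\mathbf 1_{\{\#(\eta\cap S)\le2\}}\sum_{x\in\eta\cap S}\deg(x).$$
Let $B$ be a closed ball containing $x$ and $y$. If $\eta$ avoids $S\cup(B\cap K)$, then $x$ and $y$ are neighbours in $\eta_K\cup\{x,y\}$, and this configuration has at most two points in $S$. The bivariate Mecke equation yields
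$$\mathbb E[\Delta(K)]\ge\frac12\int_S\int_Ke^{-1-v(x,y)}\,dy\,dx\ge\frac1{2e^2}\int_SW .$$
The last assertion of the theorem now follows from Theorem 1(3). ∎

### 4.3 Proof of Theorem 3

Part 1 follows from Theorem 2 and Lemma 7. For the other parts, we estimate $W^*(K_\rho)$.

**Polytopes: upper bound.** Let $J$ be as in Lemma 5(5), for the polytope $K_\rho$. Remove from $J$ the indices with $g_j(m_y)>c_1r$, where $c_1\in(0,1)$ is a small constant depending on $K$. The inequality of Lemma 5(5) remains true with another constant.

We now have $\#J\le d-1$. Indeed, $|\langle\nabla g_j,y-x\rangle|\le2g_j(m_y)\le2c_1r$ for $j\in J$, while $\|y-x\|=2r$. For small $c_1$, this cannot hold for $d$ linearly independent facet normals.

Suppose that $L\le r\le2L$ with $L\ge1$, and that $u(x,y)\le1$. Then, for one of finitely many sets $J$,
$$m_y\in B(x,2L),\qquad0\le g_j(m_y)\le2L\ \ (j\in J),\qquad\prod_{j\in J}g_j(m_y)\le CL^{\#J-d}.$$
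If $J=\varnothing$, this forces $L\le C$. Otherwise, using the $g_j$, $j\in J$, as part of a coordinate system, we see that these conditions define a set of volume at most
$$CL^{d-\#J}\cdot L^{\#J-d}(\log2L)^{\#J-1}\le C(\log\rho)^{d-2}.$$
There are $O(\log\rho)$ dyadic values of $L$. By (3), $W(x)\le C(\log\rho)^{d-1}$ for all $x$.

**Polytopes: lower bound.** Choose faces $F_1\subset\dots\subset F_d=K$ with $\dim F_j=j$, and place the origin in the relative interior of $F_1$. For $1\le j<d$, choose a facet function $g_j\ge0$ which vanishes on $F_j$ but not on $F_{j+1}$. Complete these linear functions by a coordinate $g_0$ along $F_1$.

Any facet function which vanishes on $F_j$ but not on $F_{j+1}$ is a linear combination of $g_j,\dots,g_{d-1}$ in which $g_j$ has a positive coefficient. Hence, for some $\lambda>1$,
$$K_\rho\supset P:=\{|g_0|\le cR,\ \ g_1\le cR,\ \ g_j\ge\lambda g_{j+1}\ (1\le j\le d-2),\ \ g_{d-1}\ge0\}.$$
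The part of $P$ where $|g_0|\le cR/2$ and $g_1\le R^{-1/d}$ has volume of order $R^{1/d}$. It therefore contains a set $S$ of volume 1.

For $x\in S$, let $Y$ be the set of points $y$ such that
$$g_1(y)\le1,\quad g_j(y)\ge\lambda g_{j+1}(y)\ \ (1\le j\le d-2),\quad g_{d-1}(y)\ge R^{-1/d},\quad|g_0(y-x)|\le\prod_{j=1}^{d-1}g_j(y)^{-1}.$$
For large $\rho$ we have $Y\subset P$. Integrating first in $g_0$ gives $|Y|\ge c(\log\rho)^{d-1}$.

If $y\in Y$ and $w\in E(m_y)$, then $|g_j(w)|\le g_j(m_y)\le g_j(y)$ for $j\ge1$, and $\|w\|\le C(1+|g_0(y-x)|)$. Thus $u(x,y)\le C$. By (3), $W\ge c(\log\rho)^{d-1}$ on $S$. With Theorem 2, this proves part 2.

**The cone.** Let $\mathcal C=\{\|p'\|\le p_d\}$, so that $K_\rho=\mathcal C\cap\{p_d\le c_2R\}$. Let $[p,q]=p_dq_d-\langle p',q'\rangle$ be the Lorentz form. For $\lambda>0$ and $\Gamma\ge4$, the set
$$\Sigma(\lambda,\Gamma)=\{p\in\mathcal C:\ \lambda^2/4\le[p,p]\le\lambda^2,\ p_d\le\lambda\Gamma\}$$
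has volume of order $\lambda^d\Gamma^{d-2}$, as one sees by slicing at fixed $p_d$. Put
$$\varepsilon=C_3R^{-(d-2)/(2d-2)},\qquad\Gamma=C_2\,\varepsilon^{-d/(d-2)} .$$
Choose $C_2$ so large that $\Sigma(\varepsilon,\Gamma)$ contains a set $S$ of volume 1. Then choose $C_3$ so large that $8\Gamma/\varepsilon\le c_2R$. In particular $S\subset K_\rho$ for large $\rho$.

For $x\in S$, let $\Lambda$ be the Lorentz boost sending $(0,[x,x]^{1/2})$ to $x$. It preserves the volume, the form and $\mathcal C$, and its operator norm is at most $2x_d[x,x]^{-1/2}\le4\Gamma$. So $Y=\Lambda\,\Sigma(1,1/\varepsilon)$ is contained in $K_\rho$, and $|Y|\ge c\,\varepsilon^{-(d-2)}$.

For $y\in Y$, we have $[x,y]\le1$ and $1/4\le[y,y]\le1$. The open half-space $\{p:[p,y]<2\}$ thus contains $x$ and $y$, and it contains a closed ball containing both. By Lorentz invariance, it meets $\mathcal C$ in a set of volume at most $|\mathcal C\cap\{p_d<4\}|$. Hence $v(x,y)\le C$, and (3) gives, for $x\in S$,
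$$W(x)\ge c\,\varepsilon^{-(d-2)}\ge c\,\rho^{\frac{(d-2)^2}{2d(d-1)}} .$$
Theorem 2 concludes the proof. ∎

### 4.4 Proof of Corollary 4

Take $\rho=n$ and rescale the sample to $K_n$. Its law is that of $\eta_{K_n}$ conditioned on having $n$ points, an event of probability at least $c/\sqrt n$. So (5) and (6) transfer to the sample, which proves the lower bound.

By Lemma 7, $\Psi(x,K_n)\le C$ when $h(x)\ge1$. By Proposition 6, with probability $1-O(1/n)$ all nodes of depth at least 1 have degree at most $\delta\log n$, for any fixed $\delta>0$. This estimate also transfers to the sample.

Let $U=\{x\in K_n:h(x)\le\log^2n\}$. If a ball contains a point of depth at most 1 and a point of depth $D\ge2$, then it meets $K_n$ in volume at least $cD^d$, by Lemma 5(3). Hence on $\mathscr E_n$, for large $n$, the circumballs at nodes of depth at most 1 meet $K_n$ only inside $U$.

The total variation distance between the laws $\mathrm{Bin}(n,p)$ and $\mathrm{Poisson}(np)$ is at most $p$ [4], and $|U|/n\to0$. We can therefore couple the two processes so that they agree on $U$ with probability tending to 1. When they agree on $U$ and both satisfy $\mathscr E_n$, their nodes of depth at most 1 have the same degrees. The upper bound now follows from Theorem 1. ∎

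## 5 Proofs of technical results

### 5.1 Proof of Lemma 5

Throughout, $r=\|m-x\|$.

*Part 1.* Write $m'=m+\lambda w_0$ with $w_0\in E(m)$. Then $(1-\lambda)r\le\|m'-x\|\le(1+\lambda)r$. If $w\in E(m)$, then $m'\pm(1-\lambda)w\in m+E(m)\subset K$. If $w\in E(m')$, then
$$m\pm\frac w{1+\lambda}=\frac1{1+\lambda}(m'\pm w)+\frac\lambda{1+\lambda}(m-w_0)\in K .$$
This proves both inclusions.

*Part 2.* Let $\mathcal F$ be the compact convex set of linear forms $f$ such that $1+f(p-m)\ge0$ for all $p\in K$. Let $\mathcal G$ be the set of linear forms of norm at most $1/r$. Then
$$E(m)=\{w:|f(w)|\le1\text{ for all }f\in\mathcal F\cup\mathcal G\}.$$
Choose $f_1,\dots,f_d\in\mathcal F\cup\mathcal G$ maximizing $|\det(f_1,\dots,f_d)|$. By multilinearity, each $f_i$ may be taken to be an extreme point of $\mathcal F$ or of $\mathcal G$. By Cramer's rule, every element of $\mathcal F\cup\mathcal G$ is a combination of the $f_i$ with coefficients in $[-1,1]$. So the parallelepiped $P=\{w:\max_i|f_i(w)|\le1\}$ satisfies
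$$d^{-1}P\subset E(m)\subset P .\tag{8}$$

*Part 3.* Let $m=m_y$. Write the ball as $\{m+w:\|w\|^2+\langle\zeta,w\rangle\le q\}$. Adding the inequalities for $w=\pm(y-x)/2$ gives $q\ge r^2$. This proves the first assertion, and $v\ge u/2$ follows by the symmetry of $E(m)$.

For the converse, consider the closed ball
$$B=\Big\{m+w:\ \frac{\|w\|^2}{r^2}+\sum_{i:\,f_i\in\mathcal F}(1+f_i(w))\le2d+1\Big\}.$$
It contains $x$ and $y$, because $\pm(y-x)/2\in P$. If $m+w\in B\cap K$, then all the terms on the left are non-negative, so each is at most $2d+1$. It follows that $w\in2dP$. By (8), $|B\cap K|\le(2d^2)^du(x,y)$.

*Part 4.* Let $0<\lambda<1$, $y_\lambda=x+\lambda(y-x)$ and $m=m_y$. The midpoint of $x$ and $y_\lambda$ is $m'=m+(1-\lambda)(x-m)$. Since $x-m\in E(m)$, part 1 gives $E(m')\subset2E(m)$. Also $E(m')\subset B(0,\lambda r)$. The sets
$$E(m')+3j\lambda(m-x),\qquad j=0,\dots,\lfloor1/\lambda\rfloor,$$
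are therefore disjoint subsets of $5E(m)$. Hence $u(x,y_\lambda)\le5^d\lambda\,u(x,y)$. For $\lambda=q'/(5^dq)$, the homothety $y\mapsto y_\lambda$ maps $\{u\le q\}$ into $\{u\le q'\}$.

*Part 5.* Let $m=m_y$. The extreme points of $\mathcal F$ are among the forms $\nabla g_j/g_j(m)$, and those of $\mathcal G$ have norm $1/r$. The $f_i$ are linearly independent, and Hadamard's inequality gives $|P|\ge2^d\prod_i\|f_i\|^{-1}$. The claim follows from (8). ∎

### 5.2 Proof of Proposition 6

**A decomposition of $K$.** Choose a maximal family of points $m_i\in\operatorname{int}K\setminus\{x\}$ such that the sets
$$M_i=m_i+\tfrac1{30}E_i,\qquad E_i=E(m_i),$$
are pairwise disjoint. This family is countable. Put $u_i=|E_i|$.

For any $m$, the set $m+\frac1{30}E(m)$ meets some $M_i$. Applying Lemma 5(1) at a common point gives $E(m)\subset2E_i$, and so $m\in m_i+\frac1{10}E_i$. Applying it again, we see that
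$$m\in m_i+\tfrac1{10}E_i\quad\Longrightarrow\quad\tfrac12E_i\subset E(m)\subset2E_i .\tag{9}$$
We can thus partition $K\setminus\{x\}$ into Borel sets $Q_i$ such that $m_y\in m_i+\frac1{10}E_i$ for all $y\in Q_i$.

Let $\mathcal N(i)$ be the set of indices $j$ such that
$$M_j\subset m_i+3E_i\qquad\text{and}\qquad\tfrac18E_i\subset E_j\subset6E_i .$$
The $M_j$ are disjoint, so a comparison of volumes gives $\#\mathcal N(i)\le n_0$, where $n_0$ depends only on $d$. If $j\in\mathcal N(i)$, then also $M_i\subset m_j+25E_j$ and $u_i\ge6^{-d}u_j$. After increasing $n_0$, each $j$ therefore belongs to at most $n_0$ of the sets $\mathcal N(i)$.

Call $i$ *active* if $\eta\cap M_j=\varnothing$ for some $j\in\mathcal N(i)$. For a finite set $\mathcal S$ of indices and any choice of $j(i)\in\mathcal N(i)$, the union of the $M_{j(i)}$, $i\in\mathcal S$, has volume at least $c_1\sum_{i\in\mathcal S}u_i$. Here $c_1>0$ depends only on $d$. Consequently,
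$$\mathbb P(\text{all }i\in\mathcal S\text{ are active})\le\prod_{i\in\mathcal S}n_0e^{-c_1u_i}.\tag{10}$$

**If $Q_i$ contains a neighbour $y$ of $x$, then $i$ is active.** Let $m=m_y$. By Lemma 5(3), some set
$$m+\{w\in\operatorname{int}E(m):\langle\zeta,w\rangle\le0\}$$
contains no point of $\eta$. Let $w_0$ minimize $\langle\zeta,\cdot\rangle$ on $E(m)$, and put $m^*=m+w_0/2$. The above set contains $m^*+\frac25E(m)$.

Choose $j$ with $m^*\in m_j+\frac1{10}E_j$. By (9) and Lemma 5(1),
$$\tfrac14E(m)\subset E_j\subset3E(m).$$
Hence $M_j\subset m^*+\frac2{15}E_j\subset m^*+\frac25E(m)$, so $M_j$ contains no point of $\eta$. Since $M_j\subset m+E(m)$, (9) shows that $j\in\mathcal N(i)$.

**Points in convex position.** Let $Y_i$ be the largest size of a subset of $\eta\cap Q_i\cap A$ whose image under $\iota$ is in convex position. We bound $Y_i$ by a standard grid argument; see [1] for sharp estimates of this kind.

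Put $r_i=\|m_i-x\|$. For $y\in Q_i$, we have $r_i\le\|y-x\|\le3r_i$ and $y-x\in2E(m_y)\subset4E_i$. So $\iota(Q_i)$ lies in $4r_i^{-2}E_i$, and hence in a parallelepiped of volume at most $Cr_i^{-2d}u_i$. The density of $\nu$ on $\iota(Q_i)$ is at most $(3r_i)^{2d}$.

Divide this parallelepiped into $n^d$ equal cells. Each cell receives on average at most $Cu_in^{-d}$ points of $\iota(\eta\cap Q_i)$. The boundary of a convex subset meets at most $Cn^{d-1}$ cells. Summing over the possible sets of cells, we obtain
$$\mathbb E[z^{Y_i}]\le2^{n^d}\exp(Cz\,u_i/n)\le C_z\,e^{c_1u_i/2},$$
provided that $n$ is large enough in terms of $d$ and $z$.

Removing a point decreases $Y_i$ by at most 1. Thus
$$z^{Y_i}-1\le\sum_{y\in\eta\cap Q_i\cap A}z\cdot z^{Y_i(\eta\setminus\{y\})},$$
and the Mecke equation gives
$$\mathbb E[z^{Y_i}-1]\le z\,C_z\,|Q_i\cap A|\,e^{c_1u_i/2}.\tag{11}$$

**Conclusion.** We have shown that $\deg(x,A)\le\sum_i\mathbf 1_{\{i\text{ active}\}}Y_i$. Therefore
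$$z^{\deg(x,A)}\le\sum_{\mathcal S\text{ finite}}\mathbf 1_{\{\text{all }i\in\mathcal S\text{ active}\}}\prod_{i\in\mathcal S}(z^{Y_i}-1).$$
In each term, the indicator is a decreasing function of $\eta$ and the product is an increasing one. The $Y_i$ are independent, because the $Q_i$ are disjoint. The Harris-FKG inequality, (10) and (11) give
$$\mathbb E[z^{\deg(x,A)}]\le\prod_i\Big(1+n_0zC_z|Q_i\cap A|\,e^{-c_1u_i/2}\Big).$$
By (9), $u(x,y)\le2^du_i$ on $Q_i$. The proposition follows with $c_0=2^{-d-1}c_1$, after renaming $C_z$. ∎

### 5.3 Proof of Lemma 7

Write $\ell=\|y-x\|$ and $m=m_y$. We first show that
$$u(x,y)\ge c\,\ell^{d-1}\min\{h(m),\ell\}.\tag{12}$$
In the plane, this holds because $E(m)$ contains a segment of length $\ell$ and the disc of radius $\min\{h(m),\ell/2\}$ with the same centre.

Let $K$ be smooth, and let $o$ be a boundary point nearest to $m$. The outer ball of radius $r_1R$ at $o$ contains $x$ and $y$. Hence
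$$h(m)\ge\ell^2/(8r_1R).\tag{13}$$
If $h(m)>r_0R$, then $E(m)$ contains a ball of radius $c\ell$. Otherwise, the inner ball of radius $r_0R$ at $o$ contains the cylinder centred at $m$, with axis $om$, half-height $h(m)/2$ and radius $\frac12\sqrt{r_0Rh(m)}$. This radius is at least $c\ell$ by (13). In both cases (12) follows.

Now consider the shell $\{L\le\ell\le2L\}$. Its midpoints lie in the convex set $K_\rho\cap B(x,L)$, whose surface area is at most $CL^{d-1}$. Those of depth at most $q$ thus fill a volume at most $CL^{d-1}q$. By (12), the part of the shell where $u\le q$ has volume at most $Cq$, for every $q>0$. It follows that
$$\Psi(x,\{L\le\ell\le2L\})\le C\exp\Big(-\frac{c_0}2\inf_{L\le\ell\le2L}u\Big).$$
This proves part 1.

For part 2, let $L\ge L_*:=b(x)^{1/d}$. By concavity, $h(m)\ge h(x)/2$. If $L_*$ equals $1$ or $h(x)^{-1/(d-1)}$, then (12) gives $u\ge cL/L_*$ on the shell. If $\tau=d+1$ and $L_*=R^{1/(d+1)}$, then (12) and (13) give the same bound. In these cases, the sum over $L=2^jL_*$, $j\ge0$, is bounded. If $\tau=1$ and $L_*=R$, only boundedly many of these shells meet $K_\rho$.

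Finally, $K_\rho$ is covered by $B(x,1)$ and $O(\log\rho)$ shells. So (3) gives $W(x)\le C\log\rho$. ∎

### 5.4 Proof of Proposition 8

For $j_0<j\le N$, let $T_j=T(e^{(j-1)t},e^{jt})$. These blocks are disjoint subsets of $T(1,L^d)\subset\iota(K)$. On each of them, $\iota(\eta_K)$ is a Poisson process of intensity $\nu$. Let $\mathcal B_j$ be the event that
$$X(e^{(j-1)t},e^{jt};\iota(\eta_K))\ge k .$$
By (1), $(\mu-\nu)(T_j)\le Ce^{-2jt}$. Coupling with a process of intensity $\mu$ gives
$$\mathbb P(\mathcal B_j)\ge\mathbb P(X_t\ge k)-Ce^{-2jt}.$$
The events $\mathcal B_j$ are independent. If $j_0$ is large enough, they all occur with probability at least $c\,\mathbb P(X_t\ge k)^N$.

Next, put
$$D=\{s<e^{j_0t},\ \sigma<e^{-j_0t}\}\ \cup\bigcup_{j_0<j\le N}\{e^{(j-1)t}\le s<e^{jt},\ \sigma<e^{-jt}\}.$$
This set is disjoint from the blocks, and $\nu(D)\le\mu(D)\le(N+1)\kappa$.

By flatness, $|Z|\le C$. The set $Z$ is disjoint from each $\iota^{-1}(T_j)$, since a point $y$ of the latter satisfies
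$$y_d=\frac{\sigma\,s^{1/d}}{1+\sigma^2}\ge\tfrac12e^{-jt}e^{(j-1)t/d}\ge2\theta L^{1-d}.$$
By independence, with probability at least
$$c\,e^{-N\kappa}\,\mathbb P(X_t\ge k)^N=c\,e^{-NI(k,t)},$$
all the $\mathcal B_j$ occur and $\eta_K$ avoids $Z\cup\iota^{-1}(D)$. On this event (a) holds. We now check (b).

Let $p\in T_j$ be one of the points counted in $\mathcal B_j$, and let $H=H(\alpha,\beta)$ be the corresponding admissible half-space. Then $\|\alpha\|/\beta\le L$ and $\|\alpha\|>\sigma(p)\ge L^{-d}$, so that $\beta\ge L^{-d-1}$. The closure of $\iota^{-1}(H)$ is the ball
$$B=\{y:\ y_d\le\langle\alpha,y'\rangle-\beta\|y\|^2\},$$
whose boundary contains $x$ and $\iota^{-1}(p)$.

If $y\in B\cap K$, then $y_d\ge-L^{1-d}$. This gives $\|y\|^2\le L\|y\|+L^2$, and so $\|y\|<2L$. In particular, the part of $B\cap K$ where $y_d\le0$ lies in $Z$. On the other hand,
$$H\cap\{p_d>0\}\subset\{s<e^{jt},\ \sigma<e^{-(j-1)t}\}\subset T_j\cup D .$$
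Neither $H\cap T_j$ nor $D$ contains a point of $\iota(\eta_K)$. Hence $B$ is empty. Each of the $N-j_0$ blocks provides at least $k$ such points $p$, which proves (b). ∎

### 5.5 Proof of Proposition 9

*Part 1.* Let $y\in K$ satisfy $a^2<\|y\|^d<2^{-d}b/a$. Inversion preserves directions. If $a/b\le y_d/\|y'\|<a^{-2}$, then $p=\iota(y)$ satisfies
$$\sigma(p)=y_d/\|y'\|,\qquad s(p)=\|y\|^d(1+\sigma(p)^2)^{d/2}\in(a^2,b/a),$$
so $y\in A$. Two regions remain.

In the first region, $-L^{1-d}\le y_d\le(a/b)\|y\|$ and $\|y\|\le(b/a)^{1/d}$. Its volume is at most $C$.

In the second region, $y_d\ge\|y\|/(2a^2)$. Consider the vertical cylinder centred at $y/2$, with radius $\|y\|/4$ and half-height $y_d/4$. It lies in $B(y/2,\|y\|/2)$. Its points have norm at most $\|y\|\le L$ and height at least
$$\frac{\|y\|}{8a^2}\ge\frac{\|y\|}{b}\ge\|y\|^2L^{-d-1}.$$
By flatness, it lies in $K$. Thus $u(x,y)\ge c\|y\|^{d-1}y_d$. The shell $\{\ell\le\|y\|\le2\ell\}$ of this region therefore contributes at most $C\exp(-c\,\ell^d/a^2)$ to $\Psi$. The sum over $\ell=2^ja^{2/d}$, $j\ge0$, is bounded.

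*Part 2.* Put $T=T(a,b)$, so that $T\subset\iota(K)$ and $\nu\ge2^{-d}\mu$ on $T$. Consider a point counted in $\deg^\circ(x)$ and its empty ball. Their images are a point $p\in T(a^2,b/a)$ and a half-space $H=\{q:\langle\zeta,q\rangle>1\}$, with $p\in\partial H$ and
$$\mu(H\cap T)\le2^d\sqrt a .\tag{14}$$
We show that, for $a$ large, $H$ is admissible for $T$ and
$$H\cap T\subset\Omega:=T\cap\{s\sigma\le C\sqrt a\}.\tag{15}$$

Suppose first that $\zeta_d\ge0$. Since $2p\in H$, the half-space contains every $q$ with $\langle\zeta',q'-2p'\rangle\ge0$ and $q_d\ge2p_d$. As $\sigma(p)<a^{-2}$, it contains the set
$$\Big\{q:\ \|q'-2p'\|\le\|p'\|,\ \ \langle\zeta',q'-2p'\rangle\ge0,\ \ \frac1{2a}\le\sigma(q)<\frac1a\Big\}.$$
This set lies in $T$ and has $\mu$-measure at least $c\,s(p)/a\ge ca$. This contradicts (14).

Hence $\zeta_d<0$, and $H=H(\alpha,\beta)$ with $\beta>0$. Put $D=(\|\alpha\|/\beta)^d$. Since $p\in\partial H$, we have
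$$D>s(p)\ge a^2,\qquad\|\alpha\|>\sigma(p)\ge a/b .$$
Let $D_1=\min(D,b)$ and $\alpha_1=\min(\|\alpha\|,1/a)$. Then $D_1\ge a^2$ and $\alpha_1\ge a/b$. Consider the set
$$\Big\{q:\ 8^{-d}D_1\le s(q)\le4^{-d}D_1,\ \ \langle\alpha,q'\rangle\ge\tfrac12\|\alpha\|\|q'\|,\ \ \frac{\alpha_1}8\le\sigma(q)<\frac{\alpha_1}4\Big\}.$$
It lies in $T$ when $a$ is large. Its points satisfy $\beta\le\|\alpha\|\|q'\|/4$, so that
$$\langle\alpha,q'\rangle-\beta\ge\|\alpha\|\|q'\|/4>q_d,$$
and it also lies in $H$. Its $\mu$-measure is at least $c\,\alpha_1D_1$. By (14), $\alpha_1D_1\le C\sqrt a$.

Together with $D_1\ge a^2$ and $\alpha_1\ge a/b$, this gives $\alpha_1<1/a$ and $D_1<b$. So $\alpha_1=\|\alpha\|$ and $D_1=D$. Thus $H$ is admissible and $\|\alpha\|D\le C\sqrt a$, which implies (15).

To finish, let $\xi_1=\iota(\eta_K)\cap T$, and let $\xi_2$ be an independent Poisson process of intensity $\mu-\nu$ on $T$. Then $\xi_1\cup\xi_2$ is a Poisson process of intensity $\mu$ on $T$. By (1),
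$$(\mu-\nu)(\Omega)\le C\int_a^\infty\Big(\frac{\sqrt a}s\Big)^3ds\le Ca^{-1/2}.$$
For $a$ large, the event $\{\xi_2\cap\Omega=\varnothing\}$ has probability at least $1/2$, and it is independent of $\eta$. On this event, (15) shows that every point counted in $\deg^\circ(x)$ is also counted in $X(a,b;\xi_1\cup\xi_2)$. Therefore
$$\mathbb P(X_{\log(b/a)}\ge k)\ge\tfrac12\,\mathbb P(\deg^\circ(x)\ge k).\qquad∎$$
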